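\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the incidence characterization\\
of the boundary of complex hyperbolic spaces}
\author{Claude}
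\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Buyalo and Schroeder
which recognizes the boundary of a complex hyperbolic space among compact
Ptolemy spaces by four incidence axioms. The proof uses only three of them.
\end{abstract}

\section{Introduction}

We give a new proof of the characterization of $\di\C\hyp^k$, $k\ge 1$,
by incidence axioms, which is due to Buyalo and Schroeder \cite{BS3}.

Throughout, $X$ has at least two points, and a metric on $X$ may have one
infinitely remote point. Two metrics are {\em M\"obius equivalent} if their
cross-ratios $d(x,y)d(z,u)/(d(x,z)d(y,u))$ agree, infinite factors being
cancelled. An equivalence class is a {\em M\"obius structure}. A set with
a M\"obius structure is a {\em Ptolemy space} if
\begin{equation}\label{eq:ptolemy}
d(x,z)d(y,u)\le d(x,y)d(z,u)+d(x,u)d(y,z)
\end{equation}
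for all 4-tuples $(x,y,z,u)$. In that case, for every $p\in X$ the
{\em inversion}
$$d_p(x,y)=\frac{d(x,y)}{d(x,p)d(y,p)}$$
is a metric of the structure, and $p$ is its infinitely remote point.

\subsection{The axioms}

Let $\wh\R=\R\cup\{\infty\}$. A subset of $X$ is an {\em $\R$-circle} if it
is M\"obius equivalent to $\wh\R$ with the metric $|s-t|$, and a
{\em $\C$-circle} if it is M\"obius equivalent to $\wh\R$ with the metric
$|s-t|^{1/2}$. One calls $(x,z,y,u)$ {\em harmonic} when
$d(x,z)d(y,u)=d(x,u)d(y,z)$. The axioms of \cite{BS3} read as follows.

\begin{itemize}
\item[(E)] Existence.
\begin{itemize}
\item[($\rm E_\C$)] Any two distinct points lie on exactly one $\C$-circle.
\item[($\rm E_\R$)] If $F$ is a $\C$-circle, $\om\in F$ and $u\notin F$, then
exactly one $\R$-circle contains $\om$, $u$ and a point of $F\sm\{\om\}$.
\end{itemize}
\item[(O)] Orthogonality. Suppose that $p\neq q$ lie both on an $\R$-circle
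$\si$ and on a $\C$-circle $F$.
\begin{itemize}
\item[($\rm O_\C$)] If $u,v\in\si$ and $(q,u,p,v)$ is harmonic, then so is
$(w,u,q,v)$ for all $w\in F$.
\item[($\rm O_\R$)] If $x,y\in F$ and $(q,x,p,y)$ is harmonic, then so is
$(w,x,p,y)$ for all $w\in\si$.
\end{itemize}
\end{itemize}

\subsection{Main result}

\begin{thm}\label{thm:main} A compact Ptolemy space $X$ with properties
(E) and (O) is M\"obius equivalent, for some $k\ge 1$, to $\di\C\hyp^k$ with
its canonical M\"obius structure. This remains true if ($\rm O_\C$) is
omitted and ``exactly one'' is replaced by ``at least one'' in both
existence axioms.
\end{thm}

The first assertion is \cite[Theorem~1.1]{BS3}. Its counterpart for real
hyperbolic spaces is due to Foertsch and Schroeder \cite{FS}, and the
characterizations in \cite{BS1}, \cite{BS2} assume that $X$ has many
M\"obius automorphisms. The only earlier proof known to us is the original
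one. It constructs reflections, shifts and homotheties of $X$, develops
orthogonal complements and M\"obius joins, and proceeds by induction on the
dimension. Along the way it uses a theorem of Hitzelberger and Lytchak
\cite{HL} and the normal holonomy of complex planes in $\C\hyp^k$.

We instead send one point $\om$ to infinity and compute the metric of
$X_\om=X\sm\{\om\}$. There are four steps. First, ($\rm O_\R$) says that
certain involutions of a $\C$-circle preserve a length element. This gives
the distance formula of \cite{BS3} directly
(sect.~\ref{sect:distance}). Second, the formula yields coordinates
$X_\om=B\times\R$, in which the metric is expressed through a metric $\rho$
on $B$ and a skew function $\Om$ on $B\times B$
(sect.~\ref{sect:foliation}).

The third step is the main one. We apply the same formula to the
$\C$-circles which {\em miss} $\om$. Along such a circle, the fourth power of
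every distance function has the form $\al+\be\cos\theta+\ga\sin\theta$
(sect.~\ref{sect:circles}). In the last step this fact determines $B$.
Very large circles show that $B$ is a normed space and that $\Om$ is bilinear.
Circles in a fixed plane then show that the norm and $\Om$ come from a
Hermitian product (sect.~\ref{sect:base}). Thus $X_\om$ is the Heisenberg
group with the Kor\'anyi metric.

Several ideas are borrowed. The statement of Proposition~\ref{pro:distance}
and the involution $\eta$ in its proof, Lemma~\ref{lem:parallel} with its
proof, and the lifting of triangles which defines $\Om$ are from
\cite[sect.~4--7]{BS3}. The plan of recovering the Heisenberg group from such
lifts goes back to \cite{BS1}. Linearizing a metric space by affine functions
is the idea of \cite{HL}, applied to Ptolemy spaces in \cite{FS}. The use of
(\ref{eq:ptolemy}) for parallelograms in Lemma~\ref{lem:pythagoras} follows
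Schoenberg \cite{Sch}. No result of these papers is assumed below.

\tableofcontents

\section{The model space}

We recall the standard description of $\di\C\hyp^k$, see \cite{Go} or
\cite[sect.~1.3]{Ru}. With curvatures in $[-4,-1]$, the space $\C\hyp^k$ is
the unit ball of $\C^k$ with the distance given by
$$\cosh d(z,w)=\frac{|1-\langle z,w\rangle|}
 {\sqrt{(1-\|z\|^2)(1-\|w\|^2)}}.$$
The canonical M\"obius structure on the unit sphere is the class of the
metric $e^{-(\xi|\xi')_0}$, where $(\xi|\xi')_0$ is the limit of
$\frac12(d(0,z)+d(0,w)-d(z,w))$ as $z\to\xi$, $w\to\xi'$. By the formula
above, the square of this metric is $\frac12|1-\langle\xi,\xi'\rangle|$.

\begin{lem}\label{lem:model} The space $\di\C\hyp^k$ is M\"obius equivalent
to $(\C^{k-1}\times\R)\cup\{\infty\}$ with the Kor\'anyi metric, which is
given for $x=(a,s)$, $y=(b,t)$ by
\begin{equation}\label{eq:koranyi}
|xy|^4=\|a-b\|^4+\big(s-t+2\im\langle a,b\rangle\big)^2.
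\end{equation}
\end{lem}

\begin{proof} Put $A_x=\|a\|^2-is$. The Cayley map
$x\mapsto\xi_x=(2a,1-A_x)/(1+A_x)$ is a bijection of $\C^{k-1}\times\R$ onto
the unit sphere without the point $\xi_\infty=(0,-1)$. We have
$$\frac{1-\langle\xi_x,\xi_y\rangle}{2}
 =\frac{A_x+\ov{A_y}-2\langle a,b\rangle}{(1+A_x)(1+\ov{A_y})},\qquad
 \frac{1-\langle\xi_x,\xi_\infty\rangle}{2}=\frac{1}{1+A_x}.$$
So after the inversion at $\xi_\infty$ the squared distance becomes
$|A_x+\ov{A_y}-2\langle a,b\rangle|$, which is (\ref{eq:koranyi}).
\end{proof}

\section{The distance formula}
\label{sect:distance}

From now on $X$ is a compact Ptolemy space which satisfies ($\rm O_\R$) and
the existence parts of ($\rm E_\C$), ($\rm E_\R$).

\subsection{Lines in $X_\om$}

Given $\om\in X$, we equip $X_\om$ with a metric $|xy|$ of the structure for
which $\om$ is infinitely remote. Cross-ratios involving $\om$ determine
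such a metric up to a factor. Closed balls of $X_\om$ are closed in $X$, and
so they are compact.

Removing $\om$ from an $\R$-circle or a $\C$-circle through $\om$, we obtain
an {\em $\R$-line} or a {\em $\C$-line} in $X_\om$. Fractional linear maps
preserve cross-ratios and act transitively on $\wh\R$. Hence an $\R$-line is
isometric to $\R$, and a $\C$-line has a {\em coordinate}, that is, an
isometry onto $(\R,|s-t|^{1/2})$. The isometries of a $\C$-line are the maps
$t\mapsto\pm t+c$. An $\R$-line and a $\C$-line cannot share three points,
because $c=a+b$ and $c^2=a^2+b^2$ are incompatible for $a,b>0$.

\subsection{Distances to a $\C$-line}

\begin{pro}\label{pro:distance} Let $o$ be a common point of a $\C$-line $F$
and an $\R$-line $\si$ in $X_\om$. Then
$$|ux|^4=|uo|^4+|ox|^4\quad\text{for all }u\in\si\sm F,\ x\in F.$$
\end{pro}

\begin{proof} Identify $F\cup\{\om\}$ with $\wh\R$ by a coordinate with
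$o=0$, and put $f(t)=|ut|^4$. This function is positive and continuous, and
$f(t)/t^2\to 1$ as $|t|\to\infty$ by the triangle inequality. Thus the length
element $dt/f(t)$ turns $\wh\R$ into a circle $S$ of finite length.

Call distinct $p,q\in\wh\R$ {\em linked} if they lie on an $\R$-circle
through $u$. The points $0,\infty$ are linked, and by ($\rm E_\R$) every
point is linked to some other point. For linked $p,q$ with $p\neq\infty$,
consider the fractional linear involution $\phi$ which fixes them:
$$\phi(t)=2p-t\ \text{ if }q=\infty,\qquad
 \phi(t)=m+\frac{r^2}{t-m}\ \text{ if }\{p,q\}=\{m\pm r\}.$$
For $t\neq p,q$ the 4-tuple $(q,t,p,\phi(t))$ is harmonic. By ($\rm O_\R$),
so is $(u,t,p,\phi(t))$. When $t$ and $\phi(t)$ are finite, this means that
$$\frac{f(\phi(t))}{f(t)}=\frac{(\phi(t)-p)^2}{(t-p)^2}=|\phi'(t)|.$$
For $t=m$, $\phi(t)=\infty$ it means that $|um|=|pm|$, that is,
\begin{equation}\label{eq:midpoint}
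f(m)=r^2\quad\text{whenever $m-r$ and $m+r$ are linked.}
\end{equation}

We see that $\phi$ is an isometry of $S$, namely a reflection with fixed
points $p,q$. So linked points are antipodal in $S$. Since every point is
linked to another one, all antipodal pairs are linked, and all reflections of
$S$ are fractional linear. The antipodal map $\eta$ of $S$ is a product of
two reflections, hence it is fractional linear too. It exchanges $0,\infty$
and has no fixed point. Therefore $\eta(t)=-c/t$ with $c>0$.

For any $m\in\R$ the points $m\pm\sqrt{m^2+c}$ are exchanged by $\eta$, so
they are linked. Now (\ref{eq:midpoint}) gives $f(m)=m^2+c$, and
$c=f(0)=|uo|^4$.
\end{proof}

\section{The foliation of $X_\om$ by $\C$-lines}
\label{sect:foliation}

\subsection{The base}

\begin{lem}\label{lem:parallel} The distance $\de$ between distinct
$\C$-lines $F,F'\sub X_\om$ is positive, and there is a bijective isometry
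$\mu:F\to F'$ such that
\begin{equation}\label{eq:parallel}
|xy|^4=\de^4+|\mu(x)y|^4\quad\text{for all }x\in F,\ y\in F'.
\end{equation}
The corresponding map $F'\to F$ is $\mu^{-1}$.
\end{lem}

\begin{proof} Exchanging the lines if necessary, take $x\in F\sm F'$. By
($\rm E_\R$) there is a unit speed $\R$-line $\si$ with $\si(0)=x'\in F'$ and
$\si(l)=x$, where $l>0$. For large $s$ the point $\si(s)$ is not in
$F\cup F'$. So for $y\in F$, $y'\in F'$, Proposition~\ref{pro:distance} gives
$$|yy'|\ge|y'\si(s)|-|y\si(s)|
 =\big(s^4+|x'y'|^4\big)^{1/4}-\big((s-l)^4+|xy|^4\big)^{1/4}.$$
The right hand side tends to $l=|xx'|$ as $s\to\infty$. Hence $\de=l>0$.
In particular the lines are disjoint, and the argument applies to every
point of either line. Proposition~\ref{pro:distance} yields
(\ref{eq:parallel}) with $\mu(x)=x'$.

By (\ref{eq:parallel}), $\mu(x)$ is the only point of $F'$ at distance $\de$
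from $x$. Thus the maps $F\to F'$ and $F'\to F$ are mutually inverse.
Using (\ref{eq:parallel}) for both of them, we get
$\de^4+|\mu(x)\mu(y)|^4=|x\mu(y)|^4=\de^4+|xy|^4$ for $x,y\in F$.
\end{proof}

We fix $\om$ for the rest of the paper. The {\em base} $B$ is the set of
$\C$-lines in $X_\om$. By ($\rm E_\C$) and Lemma~\ref{lem:parallel}, each
$x\in X_\om$ lies on exactly one line $\ov x\in B$. For $a,b\in B$ let
$\rho(a,b)$ be the distance between these lines, and let $\mu_{ab}:a\to b$ be
the isometry above, with $\mu_{aa}=\id$. The distance $\rho(a,b)$ is attained
from every point of $a$. Hence $\rho$ is a metric, and the 1-Lipschitz map
$x\mapsto\ov x$ takes closed balls onto closed balls. In particular, closed
balls of $B$ are compact.

\subsection{Coordinates}

Choose a line in $B$, denote it by $0$, and fix a coordinate on it. We carry
this coordinate to each $a\in B$ by $\mu_{0a}$. This identifies the set
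$X_\om$ with $B\times\R$. We put $o=(0,0)$.

\begin{pro}\label{pro:coordinates} There is a function
$\Om:B\times B\to\R$ such that for all $x=(a,s)$, $y=(b,t)$
\begin{equation}\label{eq:metric}
|xy|^4=\rho(a,b)^4+h(x,y)^2,\quad\text{where}\quad h(x,y)=s-t+2\Om(a,b).
\end{equation}
It satisfies $\Om(a,b)=-\Om(b,a)$ and $\Om(0,b)=0$. For fixed $b$, it is
continuous in $a$, and $\Om(a,b)=O(\rho(a,0)^{3/2})$ as $\rho(a,0)\to\infty$.
\end{pro}

\begin{proof} In coordinates, $\mu_{ab}$ coincides with the isometry
$\mu_{b0}\circ\mu_{ab}\circ\mu_{0a}$ of the line $0$. The latter moves each
point by at most $\rho(0,a)+\rho(a,b)+\rho(b,0)$, so it is a translation. We
write it as $s\mapsto s+2\Om(a,b)$. Lemma~\ref{lem:parallel} now gives
(\ref{eq:metric}) and the two identities.

With $y^\pm=(b,t\pm1)$, we obtain from (\ref{eq:metric})
\begin{equation}\label{eq:differences}
4h(x,y)=|xy^-|^4-|xy^+|^4,\qquad 2\Om(\ov x,b)=h(x,(b,0))-h(x,o).
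\end{equation}
So $\Om(\ov x,b)$ is continuous in $x$. Convergent sequences in $B$ lift to
convergent sequences in $X_\om$, hence $\Om(\cdot,b)$ is continuous. Finally,
let $r=\rho(a,0)$, $l=\rho(b,0)$. For $x=(a,0)$, $y=(b,0)$ we have $|xo|=r$,
$|yo|=l$, and the triangle inequalities in $B$ and $X_\om$ give
$$(r-l)^4+4\Om(a,b)^2\le|xy|^4\le(r+l)^4.$$
Thus $\Om(a,b)^2\le 2rl(r^2+l^2)$.
\end{proof}

\section{Bounded $\C$-circles}
\label{sect:circles}

A $\C$-circle through points $x,y\in X_\om$ with $\ov x\neq\ov y$ does not
contain $\om$. In the model space such circles are known to project to round
circles, see \cite{Go}. Here we derive this from the axioms, together with
a description of distance functions along them.

By a {\em sinusoid} we mean a function
$g(\theta)=\al+\be\cos\theta+\ga\sin\theta$ on $\R/2\pi\mathbb Z$. For a
sinusoid, $g(\theta)+g(\theta+\pi)$ is constant and $\max|g''|\le\max|g|$.
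A sinusoid with three zeros vanishes identically.

\begin{pro}\label{pro:circle} Let $C\sub X_\om$ be a $\C$-circle of diameter
$2R$, and let $p\in C$. There is a parametrization $\theta\mapsto x_\theta$
of $C$ by $\R/2\pi\mathbb Z$ with $x_0=p$ such that
\begin{itemize}
\item[(i)] $|x_\theta u|^4$, $h(x_\theta,u)$ and $\Om(\ov x_\theta,b)$ are
sinusoids for all $u\in X_\om$, $b\in B$;
\item[(ii)] $\rho(\ov x_\theta,\ov x_\psi)=2R\,|\sin\frac{\psi-\theta}{2}|$;
\item[(iii)] $h(x_\theta,x_\psi)=2R^2\sin(\psi-\theta)$.
\end{itemize}
\end{pro}

\begin{proof} (i) We give $X_p$ the inverted metric
\begin{equation}\label{eq:inversion}
|xy|_p=\frac{|xy|}{|xp|\cdot|yp|},\qquad |x\om|_p=\frac{1}{|xp|}.
\end{equation}
Then $C\sm\{p\}$ is a $\C$-line in $X_p$. Let $t$ be the coordinate of a
point $x$ on it. By Lemma~\ref{lem:parallel} for $X_p$, the function
$|xu|_p^4$ is a monic quadratic polynomial in $t$ for every $u\in X_p$.
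After a shift of the coordinate, $|x\om|_p^4=t^2+\de^4$, where $\de>0$ is the
distance in $X_p$ from $\om$ to $C\sm\{p\}$. Let $x_\theta$ be the point with
$t=\de^2\cot\frac\theta2$, and let $x_0=p$. Then (\ref{eq:inversion}) gives
\begin{equation}\label{eq:chord}
|x_\theta p|^2=\de^{-2}\big|\sin\tfrac\theta2\big|,\qquad
|x_\theta x_\psi|^2=\de^{-2}\big|\sin\tfrac{\psi-\theta}2\big|.
\end{equation}
In particular $\de=1/(2R)$, whichever point $p\in C$ was chosen.

For $u\neq p$, the function
$|x_\theta u|^4=|up|^4\,|x_\theta p|^4\,|x_\theta u|_p^4$ is the product of
$\sin^2\frac\theta2$ and a quadratic polynomial in $\cot\frac\theta2$. So it is
a sinusoid, the value $\theta=0$ being covered by continuity. For $u=p$ the
same follows from (\ref{eq:chord}). The other two functions in (i) are
sinusoids by (\ref{eq:differences}).

(ii) Let $p=(a,s)$, and let $F$ be the $\C$-circle $a\cup\{\om\}$. In $X_p$,
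the point $\om$ of the $\C$-line $F\sm\{p\}$ is at distance $\de$ from the
$\C$-line $C\sm\{p\}$. By Lemma~\ref{lem:parallel}, every $y\in C\sm\{p\}$
is at distance $\de$ from $F\sm\{p\}$. The points $(a,s+t)$, $t\neq0$, are
dense in $F\sm\{p\}$. Writing $\rho=\rho(\ov p,\ov y)$ and $h=h(p,y)$, so that
$|py|^4=\rho^4+h^2$, we get from (\ref{eq:metric}) and (\ref{eq:inversion})
$$\de^4=\inf_{t\neq0}\frac{\rho^4+(h+t)^2}{t^2|py|^4}
 =\min_{\la\in\R}\frac{|py|^4\la^2+2h\la+1}{|py|^4}=\frac{\rho^4}{|py|^8}.$$
Hence $\rho(\ov p,\ov y)=|py|^2/(2R)$. This holds for any two points
$p,y\in C$, and (ii) follows from (\ref{eq:chord}).

(iii) By (\ref{eq:metric}), (\ref{eq:chord}) and (ii),
$h(x_\theta,x_\psi)^2=4R^4\sin^2(\psi-\theta)$. By (i), this forces
$h(x_\theta,x_\psi)=2\ep(\psi)R^2\sin(\psi-\theta)$ with $\ep(\psi)=\pm1$.
Since $h$ is skew, $\ep(\psi)=\ep(\theta)$ whenever $\sin(\psi-\theta)\neq0$.
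So $\ep$ is constant. Reversing the parametrization if necessary, we have
$\ep=1$.
\end{proof}

\section{The structure of the base}
\label{sect:base}

\subsection{The base is a normed space}

\begin{lem}\label{lem:lines} For distinct $a,b\in B$ there is an isometric
embedding $\ga:\R\to B$ with $\ga(0)=a$, $\ga(\rho(a,b))=b$ such that
$s\mapsto\Om(\ga(s),e)$ is affine for every $e\in B$.
\end{lem}

\begin{proof} Take a $\C$-circle through $x_0=(a,0)$ and $(b,n)$. By
(\ref{eq:metric}), its diameter $2R_n$ tends to infinity with $n$.
Parametrize it as in Proposition~\ref{pro:circle} and put
$\ga_n(s)=\ov x_{\pm s/R_n}$, with the sign chosen so that $b=\ga_n(s_n)$ for
some $0<s_n\le\pi R_n$. Then $\ga_n(0)=a$ and
$$\rho(\ga_n(s),\ga_n(s'))=2R_n\Big|\sin\frac{s-s'}{2R_n}\Big|.$$
Hence $s_n\to\rho(a,b)$. By the Arzel\`a--Ascoli theorem, a subsequence of
the 1-Lipschitz maps $\ga_n$ converges to an isometric embedding $\ga$ with
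$\ga(0)=a$, $\ga(\rho(a,b))=b$.

The function $g_n(s)=\Om(\ga_n(s),e)$ is a sinusoid in $s/R_n$, and $\ga_n$
stays within distance $2R_n$ of $a$. So by Proposition~\ref{pro:coordinates}
$$\max|g_n''|\le R_n^{-2}\max|g_n|=O(R_n^{-1/2}).$$
Along the subsequence, $g_n(s)\to\Om(\ga(s),e)$ for all $s$. Thus the limit
is affine.
\end{proof}

\begin{pro}\label{pro:normed} The base $B$ has the structure of a finite
dimensional normed real vector space with origin $0$, such that
$\rho(a,b)=\|a-b\|$ and $\Om$ is bilinear and nondegenerate.
\end{pro}

\begin{proof} Consider the map $a\mapsto\Om(a,\cdot)$ from $B$ to the vector
space of real functions on $B$. It is injective. Indeed, if distinct $a,a'$
had the same image, then $h(x,\cdot)=h(x',\cdot)$ for $x=(a,0)$, $x'=(a',0)$.
On a $\C$-circle through $x,x'$ this contradicts
Proposition~\ref{pro:circle}(iii).

The image contains the zero function $\Om(0,\cdot)$. By
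Lemma~\ref{lem:lines}, it contains the affine line through any two of its
points. So it is a linear subspace, and we identify it with $B$. Then $\Om$
is linear in the first argument and nondegenerate. Being skew, it is
bilinear. Lemma~\ref{lem:lines} also shows that
\begin{equation}\label{eq:homogeneous}
\rho(a,a+sv)=|s|\,\rho(a,a+v)\quad\text{for all }a,v\in B,\ s\in\R.
\end{equation}

Put $\|v\|=\rho(0,v)$. We divide the inequality
$|\rho(a,a+sv)-\rho(0,a+sv)|\le\|a\|$ by $s>0$ and use (\ref{eq:homogeneous}):
$$|\rho(a,a+v)-\rho(0,v+a/s)|\le\|a\|/s.$$
As $s\to\infty$, we have $\rho(v,v+a/s)=\rho(v,v+a)/s\to0$. Therefore
$\rho(a,a+v)=\|v\|$. Together with (\ref{eq:homogeneous}), this shows that
$\|\cdot\|$ is a norm. Its closed balls are compact, so $\dim B<\infty$.
\end{proof}

\subsection{The base is Hermitian}

\begin{lem}\label{lem:plane} For every unit vector $v\in B$ there is $w\in B$
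with $\Om(v,w)=1$ such that all $z_\theta=v\cos\theta+w\sin\theta$ are unit
vectors, and $x_\theta=(z_\theta,0)$ is a $\C$-circle parametrized as in
Proposition~\ref{pro:circle}.
\end{lem}

\begin{proof} We apply Proposition~\ref{pro:circle} to a $\C$-circle through
$x_0=(v,0)$ and $(-v,0)$, and write $x_\theta=(z_\theta,t_\theta)$. The
function $h$ vanishes on this pair of points. So $(-v,0)=x_\pi$ by (iii), and
$R=1$ by (ii). Every linear functional on $B$ is of the form $\Om(\cdot,b)$,
hence by (i) the linear coordinates of $z_\theta$ are sinusoids. Since
$z_0=v=-z_\pi$, we get $z_\theta=v\cos\theta+w\sin\theta$ with $w=z_{\pi/2}$.

Now $z_{\theta+\pi}=-z_\theta$. Thus (ii) gives $\|z_\theta\|=1$, and (iii)
gives $t_\theta=t_{\theta+\pi}$. So the sinusoid $t_\theta=h(x_\theta,o)$ is
constant, and it equals $t_0=0$. Finally, $2\Om(v,w)=h(x_0,x_{\pi/2})=2$.
\end{proof}

For $v,w$ as in the Lemma, let $P$ be their span, and let $P'$ be the set of
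all $p\in B$ with $\Om(p,v)=\Om(p,w)=0$. Then $P$ is a Euclidean plane with
orthonormal basis $v,w$. Since $\Om(v,w)\neq0$, we have $B=P\oplus P'$.

\begin{lem}\label{lem:pythagoras} If $z\in P$ and $p\in P'$, then
$\|z+p\|^2=\|z\|^2+\|p\|^2$.
\end{lem}

\begin{proof} We may assume that $\|p\|=1$. We have to show that the function
$$G(z)=\|z+p\|^4-(\|z\|^2+1)^2$$
vanishes on $P$.

We first claim that $G$ is a sinusoid along every circle $z=c+rz_\theta$,
where $c\in P$, $r>0$. By (\ref{eq:metric}), the bijection
$$T(a,s)=\big(c+ra,\ r^2s+2r\Om(c,a)\big)$$
of $X_\om$ multiplies all distances by $r$. So $|T(x_\theta)u|^4$ is a
sinusoid for every $u\in X_\om$. Subtract these functions for $u=(-p,0)$ and
$u=o$. The terms $h^2$ cancel because $\Om(z,p)=0$, and what remains is
$\|z+p\|^4-\|z\|^4$. As $P$ is Euclidean, $\|z\|^2$ is a sinusoid as well.
The claim follows.

Next let $z\in P$ be a unit vector, and put $\al=\|z+p\|^2$,
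$\be=\|z-p\|^2$. The form $\Om$ vanishes on the span of $z,p$, so
$a\mapsto(a,0)$ embeds this span isometrically into $X_\om$. The Ptolemy
inequality for $(0,z,z+p,p)$ and for $(z,p,-z,-p)$ gives
$$\al\be\le4\le\al+\be.$$
Replacing $z$ by $-z$ exchanges $\al$ and $\be$. Hence $\al=\be$ at some point
of the unit circle, and there $\al=\be=2$. By the claim,
$\al^2+\be^2=G(z)+G(-z)+8$ is constant on the unit circle, so it equals $8$.
Therefore
$$(\al-2)^2+(\be-2)^2=16-4(\al+\be)\le0,$$
and $G$ vanishes on the unit circle.

Also $G(0)=0$. Any point of $P$ lies on a circle of radius greater than $1$
which passes through $0$. This circle meets the unit circle twice. So $G$ has
three zeros on it, and by the claim $G$ vanishes on all of it.
\end{proof}

\begin{pro}\label{pro:hermitian} There are a complex structure and a
Hermitian product on $B$ such that $\|a\|^2=\langle a,a\rangle$ and
$\Om(a,b)=\im\langle a,b\rangle$.
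\end{pro}

\begin{proof} Given $a,b\in B$ with $a\neq0$, take $P$, $P'$ for
$v=a/\|a\|$, and write $b=z+p$ with $z\in P$, $p\in P'$. By
Lemma~\ref{lem:pythagoras},
$$\|b+a\|^2+\|b-a\|^2=\|z+a\|^2+\|z-a\|^2+2\|p\|^2=2\|a\|^2+2\|b\|^2.$$
This is the parallelogram law, so the norm comes from a scalar product
$a\cdot b$. Define a skew-symmetric operator $J$ by $\Om(a,b)=a\cdot Jb$.

Let $v$ be any unit vector, and let $w$, $P$, $P'$ be as above. By
Lemma~\ref{lem:pythagoras}, $P'$ is orthogonal to $P$. Thus the equality
$\Om(a,v)=-a\cdot w$ holds for $a=v$, for $a=w$ and for $a\in P'$, hence for
all $a$. This means that $Jv=-w$, which is a unit vector. So $J$ is both
orthogonal and skew-symmetric, and $J^2=-\id$. With $J$ as the multiplication
by $i$, the required product is $\langle a,b\rangle=a\cdot b+i\Om(a,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{pro:normed} and \ref{pro:hermitian}, we can identify $B$
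with the standard Hermitian space $\C^{k-1}$ for some $k\ge1$, the case $k=1$
being that of a one-point base. Then (\ref{eq:metric}) turns into
(\ref{eq:koranyi}). Hence $X_\om$ is isometric to $\C^{k-1}\times\R$ with the
Kor\'anyi metric. Extended by $\om\mapsto\infty$, this isometry preserves all
cross-ratios. By Lemma~\ref{lem:model}, $X$ is M\"obius equivalent to
$\di\C\hyp^k$. \qed

\begin{thebibliography}{ABC}

\bibitem[BS1]{BS1} S.~Buyalo, V.~Schroeder, M\"obius structures and Ptolemy
spaces: boundary at infinity of complex hyperbolic spaces, arXiv:1012.1699,
2010.

\bibitem[BS2]{BS2} S.~Buyalo, V.~Schroeder, M\"obius characterization of the
boundary at infinity of rank one symmetric spaces, Geom. Dedicata 172 (2014),
1--45.

\bibitem[BS3]{BS3} S.~Buyalo, V.~Schroeder, Incidence axioms for the boundary
at infinity of complex hyperbolic spaces, Anal. Geom. Metr. Spaces 3 (2015),
DOI:10.1515/agms-2015-0015. Numbering refers to arXiv:1409.0984.

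\bibitem[FS]{FS} T.~Foertsch, V.~Schroeder, Metric M\"obius geometry and a
characterization of spheres, Manuscripta Math. 140 (2013), 613--620.

\bibitem[Go]{Go} W.~M.~Goldman, Complex hyperbolic geometry, Oxford
Mathematical Monographs, Oxford University Press, 1999.

\bibitem[HL]{HL} P.~Hitzelberger, A.~Lytchak, Spaces with many affine
functions, Proc. Amer. Math. Soc. 135 (2007), 2263--2271.

\bibitem[Ru]{Ru} G.~E.~Ruiz Stolowicz, Kernel method for M\"obius
transformations and hyperbolic representations of groups, arXiv:2607.14873,
2026.

\bibitem[Sch]{Sch} I.~J.~Schoenberg, A remark on M.~M.~Day's characterization
of inner-product spaces and a conjecture of L.~M.~Blumenthal, Proc. Amer.
Math. Soc. 3 (1952), 961--964.

\end{thebibliography}

\end{document}
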